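\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ua}{\underline\alpha}
\newcommand{\oa}{\overline\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exact dominating equations for forward--backward SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma, Wu, Zhang and Zhang gave sufficient conditions, based on two dominating ODEs, for the well-posedness of one-dimensional fully coupled FBSDEs with random coefficients. We give necessary and sufficient conditions, and we go beyond dimension one. Fix a compact set of admissible derivatives, and ask for which horizons all the corresponding FBSDEs are well-posed. For scalar $X$ and $Y$ the answer is given by two ODEs on the circle, and it includes horizons at which regular decoupling fields need not exist. For rotation invariant classes in any dimension it is given by one ODE. This yields a closed formula for the exact lifespan in terms of the Lipschitz constants. For arbitrary classes in any dimension, with diffusion independent of $Z$, it is given by a parabolic equation on a product of two spheres. An example shows that the nondegeneracy condition of the scalar theory is insufficient in the remaining case.
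\end{abstract}
\maketitle

\section{Introduction}

Coupled forward--backward stochastic differential equations (FBSDEs) arise as optimality systems in control and finance. The first question about them is whether they can be solved on the time interval that the application prescribes. We consider
\begin{equation}\label{FBSDE}
\begin{cases}
dX_t=b(t,X_t,Y_t,Z_t)\,dt+\sigma(t,X_t,Y_t,Z_t)\,dB_t, & X_0=x,\\
dY_t=-f(t,X_t,Y_t,Z_t)\,dt+Z_t\,dB_t, & Y_T=g(X_T),
\end{cases}
\end{equation}
where $X$, $Y$, $B$ have dimensions $n$, $m$, $d$, and the coefficients are random and Lipschitz continuous. Each classical method needs a further hypothesis. Contraction arguments \cite{Ant,PT} need a short horizon or weak coupling. PDE methods \cite{MPY,Del} need deterministic coefficients and nondegenerate noise. Continuation \cite{HP,PW,Yong} needs monotonicity. See \cite{MY} for an account of all three.

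For $n=m=d=1$, Ma, Wu, Zhang and Zhang \cite{MWZZ} seek a decoupling field, $Y_t=u(t,X_t)$, and bound its slope $y$ between the solutions of two \emph{dominating ODEs}. Their main results, Theorems 7.3 and 7.4, list sign and smallness conditions that keep $y$ and $(1-\sigma_3y)^{-1}$ bounded. Here $\sigma_3$ is the difference quotient of $\sigma$ in $z$. They obtain converses only for linear equations with constant coefficients, and they leave higher dimensions open.

Further sufficient conditions are due to Zhang \cite{Z2} for $n=1$ and $\sigma_3=0$, to Hua and Luo \cite{HL} for diagonal generators, and to Hu, Ren and Touzi \cite{HRT}, who use a dominating Riccati equation in any dimension. Linear changes of variables are used in \cite{AFW,LWZ}. Fromm and Imkeller \cite{FI} describe the maximal interval of a given equation through the Lipschitz constant of its unknown decoupling field.

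Two examples show what an exact criterion has to capture. In both, arbitrary square integrable source terms are allowed. First let $n=m=d=1$ and
\begin{equation}\label{eg1}
dX_t=Y_t\,dt+Z_t\,dB_t,\qquad dY_t=-X_t\,dt+Z_t\,dB_t,\qquad \sqrt3\le g'\le 2+\sqrt3 .
\end{equation}
The upper ODE of \cite{MWZZ} explodes at $T=\pi/12$. We shall see that all these equations are well-posed exactly when $T\in(0,\pi/12)\cup(\pi/6,5\pi/6)$. Next let
\begin{equation}\label{eg2}
dX_t=\sigma(t,Y_t)\,dB_t,\qquad dY_t=Z_t\,dB_t,\qquad\text{$\sigma(t,\cdot)$ and $g$ are $1$-Lipschitz.}
\end{equation}
For $n=1$ all these equations are well-posed for every $T$. For $n\ge2$ this turns out to be true exactly when $T<1$.

Our goal is to find dominating equations that lose nothing. Like the hypotheses of \cite{MWZZ}, ours restrict the increments of the coefficients. They therefore describe a \emph{class} of FBSDEs, and we ask when every member of the class is well-posed. We answer this completely in three settings.
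\begin{enumerate}
\item[(a)] $n=m=1$, with any $d$, any compact set of derivatives of $(b,\sigma,f)$ and any interval of slopes of $g$ (Theorem \ref{scalar}). This contains Theorems 7.3 and 7.4 of \cite{MWZZ}.
\item[(b)] Any dimensions and any rotation invariant class (Theorem \ref{iso}). In particular, Corollary \ref{lifespan} gives the exact lifespan of \eqref{FBSDE} as an explicit integral involving the Lipschitz constants.
\item[(c)] Any dimensions and any class with $\sigma=\sigma(t,x,y)$ (Theorem \ref{pde}).
\end{enumerate}
For general multidimensional classes in which $\sigma$ depends on $z$ we have only a sufficient condition (Theorem \ref{cone}). Proposition \ref{counter} disproves the direct extension of the scalar criterion to that case. Our necessity statements concern classes with random coefficients. They do not say that every individual equation fails, or that a Markovian one does.

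Several ideas are borrowed. The backward iteration comes from \cite{Del,Z1,MWZZ}. The quadratic forms of Section \ref{sec:cone} are relatives of Yong's bridges \cite{Yong}, but our differential inequality is imposed only on the boundary of a cone and only for tangential noise. Such boundary conditions are familiar from backward viability \cite{BQR} and set-valued HJB equations \cite{IZ}. Section \ref{sec:pde} uses a value function in the manner of Burkholder \cite{Bur}, smoothed by Krylov's method of shaking the coefficients \cite{Kry}.

Section \ref{sec:class} sets up the problem and Section \ref{sec:heur} explains the strategy. Sections \ref{sec:cone} and \ref{sec:obs} provide the tools for sufficiency and necessity. The main theorems are proved in Section \ref{sec:dom}. Section \ref{sec:syn} makes them explicit and compares them with earlier results.

\section{Classes of FBSDEs and decoupling fields}\label{sec:class}

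The filtration is the augmented natural filtration of $B$. We write $\theta=(x,y,z)\in\R^n\times\R^m\times\R^{m\times d}$ and $v=(x,y)$, and likewise $\Theta=(X,Y,Z)$ and $V=(X,Y)$. Matrices carry the Frobenius norm $|\cdot|$ and its inner product, and $\|\cdot\|$ is the operator norm. For a symmetric matrix $Q$ and a vector or matrix $W$, put $Q[W]=\tr(W^\top QW)$. Solutions are always required to satisfy
\[
\|\Theta\|_2^2:=\E\Big[\sup_t|V_t|^2+\int|Z_t|^2dt\Big]<\infty .
\]
The coefficients are progressively measurable, $g(x)$ is $\cF_T$-measurable, and
\[
I_0^2:=\E\Big[\Big(\int_0^T(|b|+|f|)(t,0)\,dt\Big)^2+\int_0^T|\sigma(t,0)|^2dt+|g(0)|^2\Big]<\infty .
\]

We denote by $A$ a linear map $\theta\mapsto(b^A,\sigma^A,f^A)(\theta)$, with blocks $\varphi^A(\theta)=\varphi_1x+\varphi_2y+\varphi_3z$ for $\varphi=b,\sigma,f$.

\begin{defn}
Let $\cA$ be a nonempty compact set of such maps, and let $\cH\subset\R^{m\times n}$ be nonempty and compact. The class $\cC_T=\cC_T(\cA,\cH)$ consists of all coefficients as above such that, for all $t,\omega,\theta,\theta'$,
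\[
(b,\sigma,f)(t,\theta)-(b,\sigma,f)(t,\theta')\in\{A(\theta-\theta'):A\in\cA\},\qquad g(x)-g(x')\in\{h(x-x'):h\in\cH\}.
\]
The class is \emph{well-posed} if \eqref{FBSDE} has a unique solution for every member and every $x$.
\end{defn}

If $\cA$ and $\cH$ are convex, it suffices that the Jacobians of the Lipschitz coefficients lie in them almost everywhere. In dimension one, $\cA$ can be the closure of the set of difference quotients used in \cite{MWZZ}. Put
\[
\kappa=\max_{A\in\cA}\|\sigma_3\|,\qquad D^A(\theta)=\begin{pmatrix}b^A(\theta)\\-f^A(\theta)\end{pmatrix},\qquad W^A(\theta)=\begin{pmatrix}\sigma^A(\theta)\\z\end{pmatrix}.
\]
By measurable selection, the difference of two solutions satisfies
\[
d\Delta V_t=D^{A_t}(\Delta\Theta_t)\,dt+W^{A_t}(\Delta\Theta_t)\,dB_t
\]
for a progressive $\cA$-valued process $A_t$. Whenever we prove well-posedness we also obtain
\begin{equation}\label{est}
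\|\Theta\|_2\le C(|x|+I_0),\qquad C=C(\cA,\cH,T).
\end{equation}

As in \cite{MWZZ}, a \emph{regular decoupling field} is a progressive field $u$, uniformly Lipschitz in $x$ and with $u(T,\cdot)=g$, that has the following property. On every sufficiently short interval $[t_1,t_2]$, the FBSDE with $X_{t_1}=\eta\in L^2(\cF_{t_1})$ and terminal function $u(t_2,\cdot)$ has a unique solution, and $Y_t=u(t,X_t)$. The existence of such a field implies unique solvability on every $[t,T]$; see \cite[Theorem 2.3]{MWZZ}.

\begin{lem}\label{local}
Let $\kappa c_2<1$. There are $\delta,C>0$, depending only on $\cA$ and $c_2$, such that the following holds if $t_2-t_1\le\delta$ and the terminal function at $t_2$ is $c_2$-Lipschitz and square integrable at $0$. The FBSDE on $[t_1,t_2]$ has a regular decoupling field, and its solutions satisfy the analogue of \eqref{est}. For any two solutions and any stopping time $\tau\in[t_1,t_2]$,
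\begin{equation}\label{cond}
\E_\tau\sup_{\tau\le s\le t_2}|\Delta V_s|^2\le C|\Delta X_\tau|^2 .
\end{equation}
\end{lem}

\begin{proof}
The first assertion is the classical contraction theorem; see \cite[Theorem I.5.1]{MY}, \cite{FI} and \cite[Chapter 8]{Zbook}. For \eqref{cond}, take $k>c_2$ with $\kappa k<1$. It\^o's formula for $|\Delta Y|^2-k^2|\Delta X|^2$ gives
\[
|\Delta Y_\tau|^2+c\,\E_\tau\int_\tau^{t_2}|\Delta Z|^2ds\le k^2|\Delta X_\tau|^2+C\delta\,\E_\tau\sup_{s\ge\tau}|\Delta V_s|^2 .
\]
The forward estimate for $\Delta V$ bounds the left side of \eqref{cond} by $C(|\Delta V_\tau|^2+\E_\tau\int_\tau^{t_2}|\Delta Z|^2ds)$. Combine the two inequalities and take $\delta$ small.
\end{proof}

Call $\psi$ a \emph{$\Gamma$-map} if $(x-x',\psi(x)-\psi(x'))\in\Gamma$ for all $x,x'$.

\begin{lem}\label{iterate}
Let $\Gamma_t\subset\{|y|\le c_2|x|\}$ be closed sets, where $\kappa c_2<1$, and let $g$ be a $\Gamma_T$-map. Suppose that in Lemma \ref{local}, whenever the terminal function is a $\Gamma_{t_2}$-map, any two solutions with deterministic initial values satisfy $\Delta V_{t_1}\in\Gamma_{t_1}$ a.s. Then \eqref{FBSDE} has a unique solution, \eqref{est} holds, and there is a regular decoupling field such that each $u(t,\cdot)$ is a $\Gamma_t$-map.
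\end{lem}

\begin{proof}
Apply Lemma \ref{local} backward along a partition of mesh at most $\delta$. By hypothesis each new terminal function is a $\Gamma_{t_i}$-map, hence $c_2$-Lipschitz, so the same $\delta$ serves throughout. The local solutions are then pasted forward, and their estimates added, as in \cite[Theorems 2.3 and 7.3]{MWZZ}.
\end{proof}

\section{Some heuristic analysis}\label{sec:heur}

This section is motivation only. The characteristic BSDE of \cite{MWZZ} describes the slope $\Delta Y/\Delta X$. We follow instead the line spanned by $\Delta V$. This makes sense in every dimension, and an infinite slope is no longer special. The lines that can lead to the terminal condition fill a cone at each time. A path that stays in this cone can have only tangential noise on the boundary. The cone should therefore move with the extremal normal drift among such paths, and this law of motion is the dominating equation.

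Two things can go wrong. The cone may contain a vertical vector $(0,y)$ at time $0$, which destroys uniqueness. Also, since $Z$ is unbounded, martingales with diffusion matrix $W^A(0,0,z)$ can run arbitrarily fast without feeling the other coefficients. If they can carry the origin close to the cone, no a priori estimate holds. The first obstruction matters only at time $0$, whereas the second matters at every time. This explains the two intervals in \eqref{eg1}.

\section{Invariant cones}\label{sec:cone}

We begin with the cone $\{|y|\le|x|\}$.

\begin{lem}\label{normal}
Assume that $\kappa<1$, that $\|h\|\le1$ on $\cH$, and that every $A\in\cA$ satisfies
\begin{equation}\label{tang}
\mathcal D^A(\theta):=2x\cdot b^A+2y\cdot f^A+|\sigma^A|^2-|z|^2\le0\quad\text{if }|x|=|y|\ne0\text{ and }x^\top\sigma^A=y^\top z .
\end{equation}
Then the conclusions of Lemma \ref{iterate} hold for every member of $\cC_T$, with $\Gamma_t=\{|y|\le|x|\}$.
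\end{lem}

\begin{proof}
\emph{Step 1.} Put $q=|x|^2-|y|^2$ and $\mu(\theta)=x^\top\sigma^A(\theta)-y^\top z$. We claim that
\begin{equation}\label{errb}
\mathcal D^A(\theta)\le C(|q|+|\mu(\theta)|)\quad\text{for all $\theta$ and all }A\in\cA .
\end{equation}
This is clear for $v=0$, so by homogeneity let $|v|^2=2$. Since $\mathcal D^A\le C(1+|z|)-(1-\kappa^2)|z|^2$, we may assume that $|z|\le C$, and then that $|q|\le1$. The unit vectors $x'=x/|x|$ and $y'=y/|y|$ are within $|q|$ of $x$ and $y$. For $a\in\R^{1\times d}$,
\[
\mu(x',y',z+y'a)=\mu(x',y',z)-a+x'^\top\sigma_3(y'a).
\]
The last term is a linear function of $a$ of norm at most $\kappa<1$. Hence the left side vanishes for some $a$ with $|a|\le C(|q|+|\mu(\theta)|)$. At that point \eqref{tang} applies. As $\mathcal D^A$ is Lipschitz on bounded sets, \eqref{errb} follows.

\emph{Step 2.} Take two solutions as in Lemma \ref{iterate}, and let $S=\sup_{[t_1,t_2]}|\Delta V|$. By \eqref{cond}, $|\Delta V_{t_1}|\le\lambda_0$ for a constant $\lambda_0>0$. For $\lambda>\lambda_0$, apply \eqref{cond} at the first time that $|\Delta V|=\lambda$. This gives $\E[S^2;S\ge\lambda]\le C\lambda^2\PP(S\ge\lambda)$. As in Gehring's lemma, multiply by $\eps\lambda^{\eps-1}$ and integrate over $(\lambda_0,N)$ to get
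\[
\E(S\wedge N)^{2+\eps}\le\lambda_0^\eps\,\E S^2+\frac{C\eps}{2+\eps}\,\E(S\wedge N)^{2+\eps}.
\]
Thus $S\in L^{2+\eps}$ for small $\eps>0$.

\emph{Step 3.} Evaluate $q,\mu,\mathcal D$ along $\Delta\Theta$. Then $dq_t=\mathcal D_t\,dt+2\mu_t\,dB_t$. By \eqref{errb}, $\mathcal D_t\le\alpha_tq_t+2\mu_t\cdot\gamma_t$ for bounded progressive $\alpha,\gamma$. Let $dM=-M(\alpha\,dt+\gamma\,dB)$ with $M_{t_1}=1$. Then $Mq$ is a local supermartingale. It is dominated by $S^2\sup M$, which is integrable by Step 2. Therefore $q_{t_1}\ge\E_{t_1}[M_{t_2}q_{t_2}]\ge0$, and Lemma \ref{iterate} applies.
\end{proof}

\begin{teo}\label{cone}
Let $(Q_t)_{t\in[0,T]}$ be a $C^1$ path of symmetric matrices with $n$ positive and $m$ negative eigenvalues. Assume that, for all $t$, $A\in\cA$ and $h\in\cH$:
\begin{enumerate}
\item[(Q1)] $Q_T[(x,hx)]\ge0$ for all $x$;
\item[(Q2)] $Q_t[W^A(0,0,z)]<0$ for all $z\ne0$;
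\item[(Q3)] $\dot Q_t[v]+2v^\top Q_tD^A(\theta)+Q_t[W^A(\theta)]\le0$ whenever $v\ne0$, $Q_t[v]=0$ and $v^\top Q_tW^A(\theta)=0$;
\item[(Q4)] $Q_0[(0,y)]<0$ for all $y\neq0$.
\end{enumerate}
Then $\cC_T$ is well-posed and \eqref{est} holds. If {\rm(Q4)} holds for every $Q_t$, then each member has a regular decoupling field, and $u(t,\cdot)$ is a $\{v:Q_t[v]\ge0\}$-map.
\end{teo}

\begin{proof}
Let $J=\operatorname{diag}(I_n,-I_m)$. Choose $L_0$ with $Q_0=L_0^\top JL_0$ and solve $\dot L=\frac12LQ^{-1}\dot Q$. Then $Q_t=L_t^\top JL_t$, because both sides solve $\dot R=\frac12(\dot QQ^{-1}R+RQ^{-1}\dot Q)$. Let $L^+_t$ consist of the first $n$ rows of $L_t$, and $L^-_t$ of the last $m$ rows.

\emph{The equation.} Fix a member of the class, and put $D=(b,-f)$ and $W=\binom{\sigma}{z}$. By (Q2) and compactness there are $c>0$ and $c_1<1$ such that
\begin{equation}\label{parab}
|L_t^+W^A(0,0,z)|\le c_1|L_t^-W^A(0,0,z)|,\qquad |L_t^-W^A(0,0,z)|\ge c|z| .
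\end{equation}
So $z\mapsto L_t^-W(t,v,z)$ is a bi-Lipschitz map of $\R^{m\times d}$ into itself. Its range is closed, and it is open by invariance of domain, so the map is onto. Hence
\[
\theta\mapsto\tilde\theta=(L_tv,\,L_t^-W(t,\theta))
\]
is a uniformly bi-Lipschitz bijection, with a progressively measurable inverse. Define
\[
(\tilde b,-\tilde f)(t,\tilde\theta)=\dot L_tv+L_tD(t,\theta),\qquad\tilde\sigma(t,\tilde\theta)=L_t^+W(t,\theta).
\]
Then $\Theta$ solves the original differential equations if and only if $\tilde\Theta$ solves the new ones, and square integrability is preserved.

Applied to $A\in\cA$, the same formulas give linear maps $\tilde A_t$. These form a compact set and describe the increments of the new coefficients. By \eqref{parab}, $\|\tilde\sigma_3\|\le c_1<1$. Condition (Q3) is exactly \eqref{tang} for $\tilde A_t$.

\emph{The terminal condition.} By (Q1), the increments of $v=(x,g(x))$ satisfy $|L_T^-\Delta v|\le|L_T^+\Delta v|$. So $x\mapsto L_T^+(x,g(x))$ is bi-Lipschitz, hence onto $\R^n$. Thus $L_T$ maps the graph of $g$ onto the graph of a $1$-Lipschitz function $\tilde g$. The preimage of $\tilde\theta=0$ is $(0,0,z_0)$ with $|z_0|\le C|\sigma(t,0)|$, and $|\tilde g(0)|\le C|g(0)|$. Hence $\tilde I_0\le CI_0$. Lemma \ref{normal} now solves the new FBSDE uniquely from every initial value, with a $1$-Lipschitz decoupling field $\tilde u$.

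\emph{The initial condition.} The solutions of \eqref{FBSDE} therefore correspond to the solutions $y=Y_0$ of
\begin{equation}\label{init}
L_0^-(x,y)=\tilde u\big(0,L_0^+(x,y)\big).
\end{equation}
By (Q4), the map $y\mapsto L_0^-(0,y)$ is invertible, and $|L_0^+(0,y)|\le c'|L_0^-(0,y)|$ for some $c'<1$. So \eqref{init} is a contraction in the variable $L_0^-(0,y)$. It has a unique solution, and $|y|\le C(|x|+I_0)$.

If (Q4) holds at all times, the analogue of \eqref{init} at time $t$ defines a uniformly Lipschitz field $u(t,x)$. Its graph is the image under $L_t^{-1}$ of the graph of $\tilde u(t,\cdot)$. The argument above, applied on subintervals, shows that $u$ is a decoupling field.
\end{proof}

\section{Obstructions to well-posedness}\label{sec:obs}

A \emph{test path} on $[s,T]$ starting from $v\in\R^{n+m}$ consists of an It\^o process
\[
V_t=v+\int_s^tD_r\,dr+\int_s^tW_r\,dB_r,\qquad\E\Big[\Big(\int_s^T|D|\,dr\Big)^2+\int_s^T|W|^2dr\Big]<\infty,
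\]
a progressive $\cA$-valued process $A_t$, and an $\cH$-valued random variable $h$. All of them must depend only on the increments of $B$ after time $s$. We let $Z$ be the last $m$ rows of $W$, and we define the \emph{defect} $\cE$ by
\[
\cE^2=\E\Big[\Big(\int_s^T|D_t-D^{A_t}(\Theta_t)|\,dt\Big)^2+\int_s^T|W_t-W^{A_t}(\Theta_t)|^2dt+|Y_T-hX_T|^2\Big].
\]
Let $\cR_s$ be the set of $v$ from which there are test paths on $[s,T]$ with arbitrarily small defect. It is invariant under multiplication by real numbers, and $\cR_T$ contains the graph of every $h\in\cH$.

Our first observation is that unique solvability of each member forces a uniform estimate.

\begin{lem}\label{uniform}
If $\cC_T$ is well-posed, there is a constant $C$ such that $\|\Theta\|_2\le C\cE$ for every $s\in(0,T)$ and every test path on $[s,T]$ starting from $0$.
\end{lem}

\begin{proof}
Otherwise there are such paths, on intervals $[s_k,T]$, with $\|\Theta^k\|_2>k\cE_k$. Choose $r_k\in(0,s_k]$ decreasing strictly to $0$, and events $G_k\in\sigma(B_{r_k}-B_{r_{k+1}})$ of probability $2^{-k}$. The events $E_k=G_k\setminus\bigcup_{j>k}G_j$ are disjoint, have positive probability, and belong to $\cF_{s_k}$.

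Put $A_t=A_t^k$ on $E_k\cap\{t\ge s_k\}$ and $h=h^k$ on $E_k$. Elsewhere give them fixed values in $\cA$ and $\cH$. The linear FBSDE with coefficients $(A_t,h)$, initial value $0$ and any source terms with $I_0<\infty$ belongs to $\cC_T$. By the closed graph theorem, its solution satisfies $\|\Theta\|_2\le CI_0$.

Now $\mathbf 1_{E_k}\Theta^k$, extended by zero before $s_k$, is such a solution. By independence, its norm is $\PP(E_k)^{1/2}\|\Theta^k\|_2$, and its sources satisfy $I_0\le2\PP(E_k)^{1/2}\cE_k$. This is a contradiction for large $k$.
\end{proof}

\begin{prop}\label{obstruct}
Let $Q\ne0$ be a symmetric matrix and let $t_j\in(0,T]$. Suppose that every point of $\mathcal N=\{v:Q[v]=0\}$ is a limit of points $v_j\in\cR_{t_j}$. If $Q[W^A(0,0,z)]=0$ for some $A\in\cA$ and $z\ne0$, then $\cC_T$ is not well-posed.
\end{prop}

\begin{proof}
Suppose that it is well-posed, and put $W=W^A(0,0,z)$. We first show that for every $t\in(0,T]$ and every bounded stopping time $\tau$ of a $d$-dimensional Brownian motion $\beta$,
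\begin{equation}\label{martin}
|z|^2\,\E\tau\le C\,\E\dist(W\beta_\tau,\cR_t)^2,
\end{equation}
where $C$ does not depend on $t$ or $\tau$.

Let $\tau\le N$ and $s=t-\delta>0$, and realize $\beta$ as $\beta_\rho=\sqrt{N/\delta}\,(B_{s+\rho\delta/N}-B_s)$. For $r\in[s,t]$, put $V_r=W\beta_{\tau\wedge(N(r-s)/\delta)}$ and $A_r=A$. The diffusion matrix of $V$ is $W^A(0,0,Z_r)$. Moreover $\E\int_s^t|Z|^2dr=|z|^2\E\tau$, and $\E\sup_{[s,t]}|V|^2$ does not depend on $\delta$. So the defect on $[s,t]$ is $O(\sqrt\delta)$.

Choose a finitely valued function $\xi\in\cR_t$ of $V_t$ such that $\E|V_t-\xi|^2\le\E\dist(V_t,\cR_t)^2+\eps$. After time $t$, follow a test path from $\xi$ of defect at most $\eps$, translated by $V_t-\xi$. The translation adds at most $C(\E|V_t-\xi|^2)^{1/2}$ to the defect. Lemma \ref{uniform} now gives \eqref{martin} as $\delta,\eps\to0$.

Taking $t=t_j$ and using $\dist(v,\cR_t)\le|v|$, we may replace $\cR_t$ by $\mathcal N$ in \eqref{martin}. Diagonalizing $Q$ shows that $\dist(v,\mathcal N)^2\le C|Q[v]|$. Changing the sign of $Q$ if necessary, choose $v_0$ with $Q[v_0]=1$. Since $Q[W]=0$, the process $M_r=Q[v_0+W\beta_r]$ is a martingale. Let $\tau_0$ be its first zero. For every $N$,
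\[
|z|^2\,\E(\tau_0\wedge N)\le C\big(|v_0|^2+\E M_{\tau_0\wedge N}\big)=C(|v_0|^2+1).
\]
Hence $\E\tau_0<\infty$, and $\beta_{\tau_0\wedge N}\to\beta_{\tau_0}$ in $L^2$. It follows that $1=\E M_{\tau_0}=0$, which is absurd.
\end{proof}

\section{The dominating equations}\label{sec:dom}

The ODEs in this section are written in the remaining time $r=T-t$.

\subsection{The scalar case}
Let $n=m=1$ and $\cH=[\underline h,\overline h]$. The dimension $d$ and the set $\cA$ are arbitrary. We regard $z$ as a vector in $\R^d$ and $\sigma_3$ as a $d\times d$ matrix. Put
\[
e(\alpha)=(\cos\alpha,\sin\alpha),\qquad\ell_\alpha(x,y)=y\cos\alpha-x\sin\alpha,\qquad N^A_\alpha=I\cos\alpha-\sigma_3\sin\alpha .
\]
Let $\mathcal O$ be the open set of those $\alpha$ for which all the $N_\alpha^A$ are invertible. For $\alpha\in\mathcal O$, the equation $\ell_\alpha(W^A(e(\alpha),z))=0$ has the unique solution
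\[
z^A(\alpha)=\sin\alpha\,(N_\alpha^A)^{-1}(\sigma_1\cos\alpha+\sigma_2\sin\alpha).
\]
Put $\theta^A(\alpha)=(e(\alpha),z^A(\alpha))$ and
\[
G^A(\alpha)=f^A(\theta^A(\alpha))\cos\alpha+b^A(\theta^A(\alpha))\sin\alpha=-\ell_\alpha\big(D^A(\theta^A(\alpha))\big).
\]
The functions $\overline G=\max_AG^A$ and $\underline G=\min_AG^A$ are locally Lipschitz on $\mathcal O$. The dominating ODEs are
\begin{equation}\label{ODE}
\ua'=\underline G(\ua),\quad\ua(0)=\arctan\underline h;\qquad\qquad\oa'=\overline G(\oa),\quad\oa(0)=\arctan\overline h .
\end{equation}
Finally put
\[
\nu(\alpha_1,\alpha_2)=\min_{A\in\cA,\ |z|=1}N^A_{\alpha_1}z\cdot N^A_{\alpha_2}z .
\]
The set $\{\nu>0\}$ is open and lies in $\mathcal O\times\mathcal O$. Let $T^*\in[0,\infty]$ be the lifetime of the solution $(\ua,\oa)$ in this set, with $T^*=0$ if the initial point lies outside it.

For $d=1$, the substitution $y=\tan\alpha$ turns $\alpha'=G^A(\alpha)$ into
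\begin{equation}\label{Fold}
y'=f_1+(b_1+f_2)y+b_2y^2+\frac{y(f_3+b_3y)(\sigma_1+\sigma_2y)}{1-\sigma_3y},
\end{equation}
which is the equation of \cite{MWZZ}. Thus \eqref{ODE} continues their ODEs through $y=\infty$, when this is possible.

\begin{teo}\label{scalar}
{\rm(i)} The class $\cC_T$ is well-posed if and only if
\[
T<T^*\qquad\text{and}\qquad[\ua(T),\oa(T)]\cap\big(\tfrac\pi2+\pi\mathbb Z\big)=\emptyset .
\]
{\rm(ii)} Every member of $\cC_T$ has a regular decoupling field if and only if $T<T^*$ and both $\ua$ and $\oa$ stay in $(-\frac\pi2,\frac\pi2)$ on $[0,T]$. The difference quotients of $u(t,\cdot)$ then lie in $[\tan\ua(T-t),\tan\oa(T-t)]$.
\end{teo}

\begin{proof}
\emph{Step 1: the arcs.} By ODE comparison, $\ua\le\oa$ on $[0,T^*)$, and the inequality is strict if $\underline h<\overline h$. Since $\nu(\alpha,\alpha+\pi)\le0$, we also have $\oa-\ua<\pi$. For $\gamma\in[\ua,\oa]$, the vector $N_\gamma^Az$ is therefore a nontrivial nonnegative combination of $N^A_{\ua}z$ and $N^A_{\oa}z$. These two vectors have positive inner product when $z\ne0$. Hence $[\ua,\oa]\subset\mathcal O$.

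\emph{Step 2: sufficiency.} The conditions survive a small enlargement of $\cH$. So we may assume that $\underline h<\overline h$; the bound in (ii) for $\underline h=\overline h$ follows by passing to the limit. Let
\[
Q_t[v]=-\ell_{\ua}(v)\,\ell_{\oa}(v),
\]
with the angles evaluated at $T-t$. Since $\ell_\alpha(e(\gamma))=\sin(\gamma-\alpha)$, the set $\{Q_t\ge0\}$ is the union of the lines with angles in $[\ua,\oa]$. This gives (Q1) and (Q4). Also $Q_t[W^A(0,0,z)]=-N_{\ua}^Az\cdot N_{\oa}^Az$, which gives (Q2).

By homogeneity it suffices to check (Q3) at $v=e(\oa)$ and at $v=e(\ua)$. Put $s=\sin(\oa-\ua)>0$. At $v=e(\oa)$ we have $2v^\top Q_tW^A=-s\,\ell_{\oa}(W^A)$. So the constraint means that $\theta=\theta^A(\oa)$, and then
\[
Q_t[W^A]=0,\qquad 2v^\top Q_tD^A=s\,G^A(\oa),\qquad\dot Q_t[v]=-s\,\overline G(\oa).
\]
The sum is nonpositive. At $v=e(\ua)$ the sum is likewise $s(\underline G-G^A)(\ua)\le0$. Theorem \ref{cone} proves sufficiency in both (i) and (ii).

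\emph{Step 3: the arcs are attained.} Let $r\le T$ and $r<T^*$. Take a measurable function $A(\cdot):[0,r]\to\cA$ and $h\in\cH$, and solve $\gamma'=G^{A(\cdot)}(\gamma)$ with $\gamma(0)=\arctan h$. By comparison and Step 1, $\gamma$ exists on $[0,r]$ and stays in $[\ua,\oa]$.

For $t\in[T-r,T]$, put $A_t=A(T-t)$, $e_t=e(\gamma(T-t))$ and $\theta_t=\theta^{A_t}(\gamma(T-t))$. The functional $\ell_{\gamma(T-t)}$ annihilates both $W^{A_t}(\theta_t)$ and $D^{A_t}(\theta_t)-\dot e_t$. Hence
\[
W^{A_t}(\theta_t)=e_tc_t,\qquad D^{A_t}(\theta_t)=\dot e_t+a_te_t
\]
for bounded deterministic $c_t\in\R^{1\times d}$ and $a_t\in\R$. Let $dR=R(a\,dt+c\,dB)$ with $R_{T-r}=1$. Then $\Theta_t=R_t\theta_t$ is a test path from $e(\gamma(r))$ with defect zero.

Every angle in $[\ua(r),\oa(r)]$ arises in this way. Indeed, measurable minimizers along $\ua$, with $h=\underline h$, give $\ua(r)$. Measurable maximizers along $\oa$, with $h=\overline h$, give $\oa(r)$. We pass from the first choice to the second by moving $h$, and then by moving a switching time between the two controls. The endpoint $\gamma(r)$ varies continuously along the way.

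\emph{Step 4: necessity.} Suppose that $T\ge T^*>0$. The ODEs are periodic and their solution cannot be continued past $T^*$. So there are $r_j\uparrow T^*$ such that $(\ua,\oa)(r_j)$ converges modulo $2\pi$ to a pair $(\alpha_1,\alpha_2)$ with $\nu(\alpha_1,\alpha_2)=0$. By Step 3, Proposition \ref{obstruct} applies with $Q[v]=\ell_{\alpha_1}(v)\ell_{\alpha_2}(v)$ and $t_j=T-r_j>0$. So $\cC_T$ is not well-posed.

Suppose that $T^*=0$. Then $\nu(\ua(0),\oa(0))\le0\le\nu(\ua(0),\ua(0))$. Hence $\nu(\ua(0),\alpha_2)=0$ for some $\alpha_2\in[\ua(0),\oa(0)]$, and the same proposition applies with $t_j=T$.

Finally suppose that $T<T^*$ and that $[\ua(r),\oa(r)]$ meets $\frac\pi2+\pi\mathbb Z$ for some $r\le T$. Step 3 gives a homogeneous linear member of the class that has a nonzero solution on $[T-r,T]$ with $X_{T-r}=0$. This member has no decoupling field. If $r=T$, it violates uniqueness for \eqref{FBSDE}.
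\end{proof}

\subsection{Rotation invariant classes}
Now let $n,m,d$ be arbitrary, and let $\cH=\{h:\|h\|\le k_0\}$. Assume that for every $A\in\cA$ and all orthogonal matrices $O\in\R^{n\times n}$ and $O'\in\R^{m\times m}$, the set $\cA$ contains the map
\begin{equation}\label{rot}
\theta\mapsto(Ob^A,O\sigma^A,O'f^A)(O^\top x,O'^\top y,O'^\top z).
\end{equation}
For $0\le k<1/\kappa$, where $1/0=\infty$, define
\begin{equation}\label{Fiso}
F(k)=\max\Big\{k\,\xi\cdot b+e\cdot f+\frac k2\big(|\sigma|^2-|\zeta|^2\big)\Big\},\qquad(b,\sigma,f)=A(\xi,ke,k\zeta).
\end{equation}
The maximum is over $A\in\cA$, unit vectors $\xi\in\R^n$ and $e\in\R^m$, and $\zeta\in\R^{m\times d}$ such that $\xi^\top\sigma=e^\top\zeta$.

Since $k\kappa<1$, this constraint determines $e^\top\zeta$ as a smooth function of $k$ and $(I-ee^\top)\zeta$. The expression in braces has the form $e\cdot f_1\xi+kj$ with $j\le C-c|\zeta|^2$, locally uniformly in $k$. So the maximum can be restricted to bounded $\zeta$, and $F$ is locally Lipschitz on $[0,1/\kappa)$. Also $F(0)\ge0$. Let $T^*$ be the lifetime in $[0,1/\kappa)$ of the solution of
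\[
k'=F(k),\qquad k(0)=k_0,
\]
with $T^*=0$ if $k_0\kappa\ge1$.

\begin{teo}\label{iso}
The class $\cC_T$ is well-posed if and only if $T<T^*$. In that case every member has a regular decoupling field, and $u(t,\cdot)$ is $k(T-t)$-Lipschitz.
\end{teo}

\begin{proof}
\emph{Step 1: sufficiency.} By continuous dependence on $k_0$ we may assume that $k_0>0$, so that $k>0$. Take $Q_t[v]=k^2|x|^2-|y|^2$ with $k=k(T-t)$. Conditions (Q1), (Q2) and (Q4) are clear, the last at all times. At $\theta=(\xi,ke,k\zeta)$, the constraint in (Q3) is $\xi^\top\sigma=e^\top\zeta$. The left side of (Q3) is then $2k$ times the difference between the expression in \eqref{Fiso} and $F(k)$. So Theorem \ref{cone} applies.

\emph{Step 2: a rotation device.} Let $\xi$ be a unit vector, and let $b_t$ and $\sigma_t$ be bounded deterministic functions. We construct a matrix process $M$, starting from $I$, such that
\begin{equation}\label{device}
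d(M\xi)=M(b\,dt+\sigma\,dB),\qquad MM^\top=\rho I,\qquad d\rho=\rho\big[(2\xi\cdot b+|\sigma|^2)\,dt+2\xi^\top\sigma\,dB\big].
\end{equation}
The matrix $\Lambda(a)=(\xi\cdot a)I+a\xi^\top-\xi a^\top$ is normal. It satisfies $\Lambda(a)\xi=a$ and $\Lambda(a)+\Lambda(a)^\top=2(\xi\cdot a)I$. With $\sigma^i$ the columns of $\sigma$, put
\[
\Sigma_i=\Lambda(\sigma^i),\qquad S=\tfrac12\sum_i\Sigma_i\Sigma_i^\top,\qquad\Sigma_0=\Lambda(b+S\xi)-S .
\]
Solve $dM=M(\Sigma_0\,dt+\sum_i\Sigma_i\,dB^i)$. Normality gives $2\xi\cdot S\xi=|\sigma|^2$. Therefore $\Sigma_0\xi=b$ and $\Sigma_0+\Sigma_0^\top+2S=(2\xi\cdot b+|\sigma|^2)I$. Now \eqref{device} follows from It\^o's formula.

\emph{Step 3: the cone is attained.} Assume that $0<T^*\le T$. Then $k(r)>0$ for $0<r<T^*$, since otherwise $k\equiv0$ and $T^*=\infty$. Fix such an $r$ and any unit vectors $\xi,e$. We show that $(\xi,k(r)e)\in\cR_{T-r}$.

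By \eqref{rot}, the maximum defining $F(k(T-t))$ is attained with these $\xi$ and $e$. Choose bounded measurable maximizers $(A_t,\zeta_t)$, with corresponding values $b,\sigma,f$. On $[T-r,T-\eps]$, apply Step 2 to $(\xi,b,\sigma)$ to get $M$, and to $(e,(Fe-f)/k,\zeta)$ to get $M'$. The constraint and maximality say that
\[
\xi^\top\sigma=e^\top\zeta,\qquad2\xi\cdot b+|\sigma|^2=2(F-e\cdot f)/k+|\zeta|^2 .
\]
So the two processes $\rho$ coincide. Thus $M=\sqrt\rho\,O$ and $M'=\sqrt\rho\,O'$, with $O$ and $O'$ orthogonal. Put
\[
X=M\xi,\qquad Y=kM'e,\qquad Z=kM'\zeta .
\]
Then $dX=M(b\,dt+\sigma\,dB)$ and $dY=-M'f\,dt+Z\,dB$. These are the linear equations for the image of $A_t$ under \eqref{rot}.

Keep $V$ constant after $T-\eps$, and take $h=k_0\,O'e\,(O\xi)^\top$, evaluated at $T-\eps$. Since $\E\rho_{T-\eps}$ is bounded, the defect is $O(\sqrt\eps+|k(\eps)-k_0|)$. It tends to zero with $\eps$.

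\emph{Step 4: necessity.} Let $T\ge T^*$, and put $Q[v]=|x|^2-\kappa^2|y|^2$. By the definition of $\kappa$, we have $Q[W^A(0,0,z)]=0$ for some $A$ and some $z\ne0$. If $T^*>0$, then $k(r)\to1/\kappa$ as $r\uparrow T^*$. By Step 3, every zero of $Q$ is then a limit of points of $\cR_{T-r}$; this includes the case $\kappa=0$. If $T^*=0$, every zero of $Q$ lies in $\cR_T$. In both cases Proposition \ref{obstruct} applies.
\end{proof}

\subsection{The case $\sigma=\sigma(t,x,y)$}\label{sec:pde}
Let $\kappa=0$. The dimensions and the sets $\cA,\cH$ are otherwise arbitrary. We describe the cone through the support function of its sections.

Consider functions $w(t,x,p)$ that are smooth on $[0,T]\times(\R^n\setminus0)\times(\R^m\setminus0)$ and positively homogeneous of degree one in each of $x$ and $p$. They are determined by their values on a product of two spheres. We set $w=0$ when $x=0$ or $p=0$. With $*$ denoting the adjoint and $\nabla^2$ the Hessian in $(x,p)$, put
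\[
\mathcal G^A[w]=p\cdot(f_1x+f_2w_p)+w_x\cdot(b_1x+b_2w_p)+\tfrac12\nabla^2w[\Xi],\qquad\Xi=\begin{pmatrix}\sigma_1x+\sigma_2w_p\\f_3^*p+b_3^*w_x\end{pmatrix}.
\]
We call $w$ a \emph{supersolution of the dominating PDE} if
\begin{equation}\label{PDE}
w_t+\max_{A\in\cA}\mathcal G^A[w]\le0,\qquad w(T,x,p)\ge\max_{h\in\cH}p\cdot hx .
\end{equation}
For $n=m=1$, take $w=\overline y_t\,xp$ when $xp>0$ and $w=\underline y_t\,xp$ when $xp<0$. Equality in \eqref{PDE} then gives the two ODEs of \cite{MWZZ}.

\begin{teo}\label{pde}
The class $\cC_T$ is well-posed if and only if \eqref{PDE} has a supersolution $w$. In that case every member has a regular decoupling field, and
\[
p\cdot\big(u(t,x)-u(t,x')\big)\le w(t,x-x',p).
\]
\end{teo}

\begin{proof}[Proof of sufficiency]
We apply Lemma \ref{iterate} to $\Gamma_t=\{(x,y):p\cdot y\le w(t,x,p)\text{ for all }p\}$. Write $\Theta$ for the difference of two distinct solutions on $[t_1,t_2]$, as in that lemma. By \eqref{cond}, $|Y|\le C|X|$. Let $\tau$ be the first zero of $X$, or $t_2$ if there is none. Then $V_\tau\in\Gamma_\tau$.

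Fix $p\ne0$ and $\lambda>0$. On $[t_1,\tau]$, solve
\[
dP=\Big(f_2^*P+b_2^*w_x+\lambda\frac{|P|}{|X|}\,\eta\Big)dt+(f_3^*P+b_3^*w_x)\,dB,\qquad P_{t_1}=p .
\]
Here the blocks are those of $A_t$, the derivatives of $w$ are evaluated at $(t,X,P)$, and $\eta$ is the component of $Y-w_p$ orthogonal to $P$. By homogeneity, the coefficients are uniformly Lipschitz in $P$ and vanish at $P=0$. So $P$ exists and never vanishes. Since $\eta\cdot P=0$, the bound on $\E\sup|P|^2$ does not depend on $\lambda$.

Put $\rho=P\cdot Y-w(t,X,P)$. By Euler's identity, $\rho=P\cdot(Y-w_p)$. In It\^o's formula for $\rho$ the terms containing $Z$ cancel, and the drift is
\[
-w_t-\mathcal G^{A_t}[w]+\tfrac12\big(\nabla^2w[\Xi]-\nabla^2w[\Xi']\big)+\lambda\frac{|P|}{|X|}|\eta|^2 ,
\]
where $\Xi'$ is $\Xi$ with $\sigma_2w_p$ replaced by $\sigma_2Y$. We have $|w_{xx}|\le C|P|/|X|$ and $|w_{xp}|\le C$. So the difference of the Hessian terms is bounded by $C|P||Y-w_p|\le C|P||\eta|+C|\rho|$. By \eqref{PDE}, the drift is therefore at least
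\[
-C|\rho|-C|P||X|/\lambda .
\]
Moreover $\rho_\tau\le0$, and $\sup|\rho|\le C\sup|P||X|$ is integrable. Tanaka's formula, localization and Gronwall's lemma give $\E\rho_{t_1}^+\le C/\lambda$. Let $\lambda\to\infty$, and then let $p$ range over a countable dense set. This gives $V_{t_1}\in\Gamma_{t_1}$.
\end{proof}

\begin{proof}[Proof of necessity]
\emph{Step 1.} We show that every test path on $[s,T]$, with $s>0$, starting from $(x,y)$ satisfies
\begin{equation}\label{apriori}
\|\Theta\|_2\le C(|x|+\cE).
\end{equation}
Subtracting the constant $(x,0)$ changes the defect by at most $C|x|$, so let $x=0$. Put $\chi=\operatorname{sgn}(B^1_s-B^1_{s-\delta})$. Take $V_t=(0,y\,\E_t\chi)$ on $[s-\delta,s]$, and continue with $\chi$ times the given path. The new path starts from $0$. Since $\sigma_3=0$, its defect is at most $\cE+C\sqrt\delta\,|y|$. Apply Lemma \ref{uniform} and let $\delta\to0$.

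\emph{Step 2: a value function.} For $(v,D,W)$, let $z$ be the last $m$ rows of $W$ and let $\theta=(v,z)$. Put
\begin{align*}
\phi(v,D,W)&=K\min_{A\in\cA}\big(|D-D^A(\theta)|^2+|W-W^A(\theta)|^2\big)-|\theta|^2,\\
\phi_0(v)&=K\min_{h\in\cH}|y-hx|^2-|v|^2 .
\end{align*}
For $0\le r<T$, define
\[
U(r,v)=\inf\E\Big[\int_0^r\phi(V_s,D_s,W_s)\,ds+\phi_0(V_r)\Big],\qquad V_s=v+\int_0^sD\,dt+\int_0^sW\,dB ,
\]
where the infimum is over square integrable progressive $(D,W)$. Shift time to $[T-r,T]$ and select the minimizing $A$ and $h$ measurably. Then \eqref{apriori} shows that, for $K$ large,
\[
|y|^2-C|x|^2\le U(r,v)\le C|v|^2 .
\]
The upper bound comes from $D=W=0$. Clearly $U$ is homogeneous of degree two in $v$.

The cost is continuous in $(r,v)$ and in the control. So $U$ is the infimum of the continuous costs of a countable family of controls. Use a constant $(D,W)$ up to time $\delta\le r$, and afterwards the best of the first $N$ controls of that family. Letting $N\to\infty$ gives
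\begin{equation}\label{dpp}
U(r,v)\le\E\Big[\int_0^\delta\phi(V_s,D,W)\,ds+U(r-\delta,V_\delta)\Big],\qquad V_s=v+Ds+WB_s .
\end{equation}

\emph{Step 3: smoothing.} Let $\lambda=1-\eps$. Let $\psi(s,L)$ be a smooth probability density with compact support in $(0,\eps T)\times\{L\in\R^{(n+m)\times(n+m)}:|L-I|<\eps\}$. For $r\in[0,T]$, put
\[
\bar U(r,v)=\iint U(\lambda r+s,Lv)\,\psi(s,L)\,ds\,dL .
\]
This function is homogeneous of degree two. It is smooth for $v\ne0$, because $L\mapsto Lv$ is then a submersion.

Apply \eqref{dpp} at $(\lambda r+s,Lv)$, with step $\lambda\delta$ and control $(LD/\lambda,LW/\sqrt\lambda)$. Integrate against $\psi$, divide by $\delta$, and let $\delta\to0$. If $(D,W)=(D^A,W^A)(\theta)$, then $\phi(v,D,W)=-|\theta|^2$. By continuity and homogeneity of $\phi$, we obtain for small $\eps$
\begin{equation}\label{sub}
-\bar U_r+D^A(\theta)\cdot\nabla\bar U+\tfrac12\nabla^2\bar U[W^A(\theta)]\ge\tfrac12|\theta|^2\qquad(A\in\cA,\ v\neq0).
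\end{equation}
For small $\eps$ we also have $\bar U\ge\frac12|y|^2-C|x|^2$. Furthermore $\bar U(0,x,hx)<0$ for $x\ne0$ and $h\in\cH$, because $U(s,v)\le\phi_0(v)+Cs|v|^2$. Letting $z\to\infty$ in \eqref{sub} shows that $\bar U_{yy}\ge I$.

\emph{Step 4: the sections have interior points.} For $x\neq0$, let $\mu(r,x)=\min_y\bar U(r,x,y)$. The minimum is attained at a smooth function $\hat y(r,x)$, and $\mu(0,\cdot)<0$. Suppose that there is a first time $r$ at which $\mu(r,x)=0$ for some unit vector $x$. At that point $\mu_r\ge0$, $\mu_x=0$ and $\mu_{xx}\le0$. Take $y=\hat y$ and $z=\hat y_x(\sigma_1x+\sigma_2y)$ in \eqref{sub}. Its left side becomes $-\mu_r+\frac12\mu_{xx}[\sigma^A]\le0$, a contradiction. So $\mu<0$ for all $r\in[0,T]$ and $x\ne0$.

\emph{Step 5: the support function.} Define
\[
w(r,x,p)=\max\{p\cdot y:\bar U(r,x,y)\le0\}.
\]
The maximizer is $y=w_p$. It is characterized by $\bar U=0$ and $\nu\bar U_y=p$, with a multiplier $\nu>0$. By Steps 3 and 4 and the implicit function theorem, $w$ is smooth. It has the required homogeneity, and $w(0,x,p)\ge p\cdot hx$ for $h\in\cH$.

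Fix a point $(r,x,p)$ and freeze $\nu$ at its value there. The function
\[
\Lambda(r,x,p,y)=w(r,x,p)-p\cdot y+\nu\bar U(r,x,y)
\]
vanishes identically on the manifold $y=w_p$, and $\Lambda_y=0$ at the chosen point. Differentiating once gives $w_r=-\nu\bar U_r$ and $w_x=-\nu\bar U_x$. Let $\sigma$ and $q$ be the two blocks of $\Xi$, and put $z=w_{px}\sigma+w_{pp}q$ and $\theta=(x,w_p,z)$. Differentiating twice along the columns of $\Xi$ gives
\[
\nabla^2w[\Xi]-2q\cdot z+\nu\nabla^2\bar U[W^A(\theta)]=0 .
\]
Thus \eqref{sub}, multiplied by $\nu$, yields
\[
w_r-w_x\cdot b^A(\theta)-p\cdot f^A(\theta)+q\cdot z-\tfrac12\nabla^2w[\Xi]>0 .
\]
Since $q\cdot z=p\cdot f_3z+w_x\cdot b_3z$, this says that $w_r>\mathcal G^A[w]$. Hence $w(T-t,x,p)$ satisfies \eqref{PDE}.
\end{proof}

\section{Synthetic analysis}\label{sec:syn}

\subsection{The exact lifespan}
Suppose that we know only that $g$ is $k_0$-Lipschitz and that
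\begin{equation}\label{Lip}
|\varphi(t,\theta)-\varphi(t,\theta')|\le\bar\varphi_1|x-x'|+\bar\varphi_2|y-y'|+\bar\varphi_3|z-z'|,\qquad\varphi=b,\sigma,f .
\end{equation}
Put $a=\bar\sigma_1+\bar\sigma_2k$ and $\beta=\bar f_3+\bar b_3k$, and define
\begin{equation}\label{Fexp}
F_{n,m}(k)=\bar f_1+(\bar b_1+\bar f_2)k+\bar b_2k^2+\frac{k\,a\beta}{1-\bar\sigma_3k}
+\frac{k\big[\mathbf 1_{n\ge2}\,((a-\beta)^+)^2+\mathbf 1_{m\ge2}\,((\beta-a)^+)^2\big]}{2(1-\bar\sigma_3^2k^2)} .
\end{equation}

\begin{cor}\label{lifespan}
All FBSDEs with these Lipschitz constants are well-posed on $[0,T]$ if and only if
\[
k_0\bar\sigma_3<1\qquad\text{and}\qquad T<\int_{k_0}^{1/\bar\sigma_3}\frac{dk}{F_{n,m}(k)} .
\]
\end{cor}

\begin{proof}
Using rank one maps, one sees that \eqref{Lip} describes the class with $\cA=\{A:\|\varphi_i\|\le\bar\varphi_i\}$. This set is rotation invariant, so by Theorem \ref{iso} we need only compute \eqref{Fiso}.

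Put $\varrho=|\zeta|$, $s=|\sigma|$ and $\gamma=\bar\sigma_3k$. The values of $b,\sigma,f$ range independently over balls; in particular $s\le a+\gamma\varrho$. The constraint $\xi^\top\sigma=e^\top\zeta$ forces $s\le\varrho$ if $n=1$, and $\varrho\le s$ if $m=1$. It imposes no other restriction on $(s,\varrho)$. Hence
\[
F(k)=\bar f_1+(\bar b_1+\bar f_2)k+\bar b_2k^2+k\max\Big\{\beta\varrho+\tfrac12(s^2-\varrho^2)\Big\}.
\]
Let $\varrho_0=a/(1-\gamma)$. For $s=a+\gamma\varrho$, the expression in braces equals
\[
\beta\varrho_0+(\beta-a)(\varrho-\varrho_0)-\tfrac12(1-\gamma^2)(\varrho-\varrho_0)^2 .
\]
The point $s=\varrho=\varrho_0$ is always admissible. Values $\varrho>\varrho_0$ are admissible only if $m\ge2$, and then this choice of $s$ is allowed. For $\varrho<\varrho_0$ this choice of $s$ is allowed if $n\ge2$, whereas for $n=1$ the expression is at most $\beta\varrho_0$. The quadratic has its vertex at $\varrho=(\beta+\gamma a)/(1-\gamma^2)\ge0$. Maximizing gives \eqref{Fexp}.
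\end{proof}

The first four terms of \eqref{Fexp} form the right side of \eqref{Fold}. The last term is the exact cost of higher dimensions. It does not depend on $d$, and it stops growing at $n=m=2$.

\subsection{Comparison with earlier criteria}
The hypotheses of \cite[Theorems 7.3 and 7.4]{MWZZ} hold uniformly in $t$ and $\omega$. They produce bounded solutions $\underline y\le\overline y$ of the dominating ODEs for which $1-\sigma_3\underline y$ and $1-\sigma_3\overline y$ have the same sign and stay away from zero. This is the condition of Theorem \ref{scalar}(ii) for $d=1$. So all their cases are covered at once. Part (ii) shows exactly how far regular decoupling fields can go, and part (i) goes further.

For $d\ge2$, invertibility of $I-y\sigma_3$ is not the right substitute for $1-\sigma_3y\ne0$. Let $d=2$, let $\sigma_3$ be the rotation by $\pi/2$, and let $\cH=[-k_0,k_0]$. Then $I-y\sigma_3$ is always invertible, but $\nu(\alpha_1,\alpha_2)=\cos(\alpha_1-\alpha_2)$. So the class is well-posed for small $T$ if and only if $k_0<1$.

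In higher dimensions, Corollary \ref{lifespan} cannot be improved by any criterion for random coefficients that uses only the constants in \eqref{Lip}. One-sided bounds on $b_1$ and $f_2$, as in \cite{PT}, are also rotation invariant, so Theorem \ref{iso} is sharp for them too. For $n=1$ and $\sigma_3=0$, the function \eqref{Fiso} is the exact form of the drift estimate in \cite{Z2}. The strict monotonicity conditions of \cite{HP} fall under Theorem \ref{cone}, with $Q[v]=\pm2x\cdot y-\eps|y|^2$ and $\eps$ small.

\subsection{The two examples}
In \eqref{eg1} we have $z^A=0$, $G^A=1$ and $N^A_\alpha=\cos\alpha-\sin\alpha$. Thus $\ua(r)=\pi/3+r$ and $\oa(r)=5\pi/12+r$. The arc first reaches a zero of $N^A_\alpha$ at $T^*=5\pi/6$. Before that, it meets $\pi/2+\pi\mathbb Z$ exactly when $r\in[\pi/12,\pi/6]$. Theorem \ref{scalar} gives the two intervals stated in the Introduction.

In \eqref{eg2} we have $a=k$ and $\beta=0$. Hence $F_{1,m}=0$, while $F_{n,m}(k)=k^3/2$ for $n\ge2$. In the latter case the lifespan is $\int_1^\infty2k^{-3}dk=1$.

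\subsection{The remaining case}
Suppose that $b=f=0$ and $\sigma=\sigma(t,z)$. If $n=m=d=1$, the dominating ODEs are then trivial, and the condition $h\sigma_3\le c<1$ gives well-posedness for every $T$. For $m=d=1$ and any $n$, the product $h\sigma_3$ is still a number, so one might expect the same result. It is false. The martingale below is a staircase construction of the kind used for laminates in \cite{Far}.

\begin{prop}\label{counter}
Let $n=2$ and $m=d=1$. There are compact convex sets $\mathcal S\subset\R^{2\times1}$ and $\cH\subset\R^{1\times2}$, with $hs\le20/27$ for all $h\in\cH$ and $s\in\mathcal S$, that have the following property. For every $T>0$ there are a progressive process $s_t\in\mathcal S$ and a random variable $h\in\cH$ such that
\[
dX_t=s_tZ_t\,dB_t,\qquad dY_t=Z_t\,dB_t,\qquad X_0=0,\qquad Y_T=hX_T
\]
has a nonzero solution.
\end{prop}

\begin{proof}
On $\R^3$, use the linear coordinates $x=(\xi_2-2\xi_1,\,\xi_3-4\xi_1)$ and $y=\xi_1+\xi_2+\xi_3$. The point $(1,2,4)$ has $x=0$ and $y=7$. The $l$th standard basis vector has $y=1$; let $s_l$ be its $x$-coordinate. Write $y+5\xi_i=c_i(y-h_ix)$. Evaluation at $(1,2,4)$ gives $0<c_i\le27/7$. Evaluation at the basis vectors gives $1-h_is_l\ge1/c_i\ge7/27$. Let $\mathcal S$ and $\cH$ be the convex hulls of the $s_l$ and of the $h_i$.

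We construct a martingale $\xi$ starting from $(1,2,4)$. At the start of stage $j\ge0$, it is $2^j$ times a permutation of $(1,2,4)$. Only its smallest coordinate moves. With probability $2/9$ that coordinate becomes $8\cdot2^j$, and the next stage begins. With probability $7/9$ it becomes $-2^j$, and the martingale stops. Realize stage $j$ on $[t_j,t_{j+1}]$, where $t_0=0$ and $t_j\uparrow T$, by taking conditional expectations of a two-valued function of $B_{t_{j+1}}-B_{t_j}$.

The martingale stops almost surely. It is bounded in $L^2$, because $\sum_j4^j(2/9)^j<\infty$. While coordinate $l$ moves we have $dX=s_l\,dY$. If coordinate $i$ is the last to move, then $Y_T+5\xi_{i,T}=0$, that is, $Y_T=h_iX_T$. Finally $X_0=0$ and $Y_0=7$.
\end{proof}

The failure comes from integrability. In the scalar case, separating two arcs automatically provides a quadratic form, and hence an $L^2$ estimate. In higher dimensions, avoiding the singular set does not. A criterion for arbitrary multidimensional classes with $\sigma_3\ne0$ must therefore account for a martingale inequality such as \eqref{martin}. We do not give one here.

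\end{document}
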